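\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conv}[thm]{Convention}
\numberwithin{equation}{thm}

\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Ann}{\mathsf{Ann}}
\newcommand{\ca}{\mathsf{ca}}
\newcommand{\cm}{\mathsf{CM}}
\newcommand{\lcm}{\underline{\mathsf{CM}}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\cok}{\operatorname{Coker}}
\newcommand{\sing}{\operatorname{Sing}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fb}{\mathfrak{b}}

\begin{document}
\title[Annihilators of maximal Cohen--Macaulay modules]{A direct proof of Kimura's theorem on annihilators of maximal Cohen--Macaulay modules}
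\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a Cohen--Macaulay local ring.
Kimura showed that the singular locus of the completion of $R$ determines, up to radical, both the cohomology annihilator of $R$ and the annihilators of its stable categories of maximal Cohen--Macaulay modules.
We give a short proof from textbook commutative algebra, with no use of strong generators or local uniformization.
We also derive his two compactness theorems for Alexandrov spaces, the second without classifying any modules.
\end{abstract}
\maketitle

\section{Introduction}

All rings below are commutative and noetherian.
Our aim is a short, self-contained proof of the following theorem of Kimura \cite[Theorem 1.1]{K1}.

\begin{thm}\label{main}
For every Cohen--Macaulay local ring $R$ one has
$$
\sqrt{\Ann(\lcm(R))}=\sqrt{\Ann(\lcm_0(R))}=\sqrt{\ca(R)}
=\bigcap_{\p\in\sing(\widehat R)}(\p\cap R).
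$$
\end{thm}

\noindent
The ideal $\Ann(\lcm(R))$ consists of the elements whose action on each maximal Cohen--Macaulay module factors through a free module.
For $\Ann(\lcm_0(R))$ this is required only of those modules that are locally free on the punctured spectrum.
The cohomology annihilator $\ca(R)$ consists of the elements that kill $\Ext^n_R(M,N)$ for some fixed $n$ and all finitely generated $M,N$.
The main application of the theorem is \cite[Theorem 1.2]{K1}, which we prove as well.

\begin{thm}\label{compact}
For a Cohen--Macaulay local ring $(R,\m)$ that is not regular, these conditions are equivalent:
\begin{enumerate}[\rm(1)]
\item $\A(\lcm_0(R))$ is compact;
\item $\cm_0(R)$ has finite dimension;
\item $\ca(R)$ is $\m$-primary;
\item $\widehat R$ has an isolated singularity.
\end{enumerate}
They imply that $\A(\lcm(R))$ is compact.
\end{thm}

Let us compare our argument with the earlier ones.
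The hard part of Theorem \ref{main} is to find, for a complete local ring $R$ and a prime $\p$ with $R_\p$ regular, a cohomology annihilator outside $\p$.
In \cite{K1}, and again in \cite{K2}, this is deduced from the theorem of Dey, Lank and Takahashi \cite{DLT} that the module category of a quasi-excellent ring of finite dimension has a strong generator.
That theorem depends on work of Aoki \cite{A}, and through it on Gabber's weak local uniformization theorem.
In equal characteristic there is an older route, due to Iyengar and Takahashi \cite{IT}, and it is the closest predecessor of ours.
It has three stages: a separable Noether normalization gives each quotient domain a nonzero cohomology annihilator; an induction then builds a strong generator; and the generator yields annihilators over $R$.

We keep two ideas from \cite{IT}: induction over the quotients of $R$, and the Noether different, whose use for this purpose is older (see Wang \cite{W}).
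Three things shorten the proof.
First, only quotient \emph{domains} have to be normalized, and in mixed characteristic their fraction fields have characteristic zero, so separability is automatic.
Thus uniformization is never needed.
Second, if $\p$ is fixed from the start, the three stages collapse into one induction on the very statement to be proved (Proposition \ref{key}).
No generator is built, and no cohomology annihilator of a quotient ring is needed.
Third, all the opposite inclusions come from one application of Krull's intersection theorem to a Tor module (Lemma \ref{upper}).
This replaces both the estimate \cite[Corollary 4.4]{DaoT} of Dao and Takahashi and the induction on nonfree loci in \cite[Proposition 2.4(2)]{K1}, where Krull's theorem is applied to one element at a time.

The remaining main result of \cite{K1} concerns hypersurfaces.

\begin{thm}\label{countable}
Let $k$ be an uncountable algebraically closed field with $\operatorname{char}k\ne2$, and let $R$ be a complete local hypersurface with coefficient field $k$ and countable CM-representation type.
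Then $\A(\lcm(R))$ is compact.
\end{thm}

\noindent
The original proof runs through lists of indecomposable modules and then raises the dimension by double branched covers.
We need only the equations of the rings: in every dimension, at most two matrix factorizations suffice to cut out the Jacobian ideal.

Section 2 contains the proofs of Theorems \ref{main} and \ref{compact}, and Section 3 the proof of Theorem \ref{countable}.

\section{Annihilators and singular loci}

In this section we bound the annihilators from above and from below, and then turn to compactness.
We begin with notation.

\begin{conv}\label{conv}
Let $(R,\m)$ be a local ring.

(1) We write $\md(R)$ for the category of finitely generated $R$-modules, $\Omega^nM$ for the $n$th syzygy in a minimal free resolution of $M$, and $\sing(R)$ for the set of primes $\p$ with $R_\p$ not regular.
The ring has an \emph{isolated singularity} if $\sing(R)\subseteq\{\m\}$.
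The maximal Cohen--Macaulay modules (including $0$) form $\cm(R)$, and those that are free at all primes other than $\m$ form $\cm_0(R)$.
The fraction field of a domain $B$ is $Q(B)$.

(2) For $M\in\md(R)$, let $\Ann(M)$ be the ideal of elements $a$ such that $a\cdot\mathrm{id}_M$ factors through a free module.
For $\X\subseteq\md(R)$ put $\Ann(\underline\X)=\bigcap_{M\in\X}\Ann(M)$.
By functoriality, $\Ann(M)$ kills $\Ext^i_R(M,N)$ and $\Tor^R_i(M,N)$ for all $i>0$ and all $R$-modules $N$.
Conversely, if $a$ kills the class of a free cover $0\to\Omega M\to F\to M\to0$, then $a\cdot\mathrm{id}_M$ lifts to $F$.
Hence
\begin{equation}\label{ann}
a\in\Ann(M)\iff a\Ext^1_R(M,\Omega M)=0.
\end{equation}

(3) Let $\X$ be $\cm(R)$ or $\cm_0(R)$.
The points of the \emph{Alexandrov space} $\A(\underline\X)$ are the stable isomorphism classes of modules in $\X$, and the smallest open neighborhood of $G$ is $\{M\mid\Ann(G)\subseteq\Ann(M)\}$.
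Compactness does not include the Hausdorff property.
The space is compact if and only if finitely many of these neighborhoods cover it.
Since $\Ann(G\oplus G')=\Ann(G)\cap\Ann(G')$, we recover the criterion of \cite[Theorem 2.6]{AACE}:
\begin{equation}\label{crit}
\A(\underline\X)\text{ is compact}\iff\Ann(\underline\X)=\Ann(G)\text{ for some }G\in\X.
\end{equation}

(4) Let $[\X]$ be the closure of $\X\cup\{R\}$ under finite direct sums, direct summands and syzygies.
Put $[G]_1=[\{G\}]$ and $[G]_{n+1}=[\Y]$, where $\Y$ consists of the middle terms of exact sequences $0\to X\to Y\to Z\to0$ with $X\in[G]_n$ and $Z\in[G]_1$.
As in \cite{DaoT}, $\X$ has \emph{finite dimension} if $\X=[G]_n$ for some $G\in\X$ and $n\ge1$.
\end{conv}

Two lemmas are needed.
The first gives all the upper bounds in Theorem \ref{main}.

\begin{lem}\label{upper}
Let $(R,\m)$ be a local ring and $n\ge0$.
If $a\in\Ann(\Omega^nL)$ for every $R$-module $L$ of finite length, then $a$ lies in every $\p\in\sing(\widehat R)$.
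\end{lem}

\begin{proof}
Put $N=\widehat R/\p$ and $C=F\otimes_{\widehat R}N$, where $F$ is a minimal $\widehat R$-free resolution of $N$.
For $t>0$, the module $L=N/\m^tN$ has finite length over $R$, and $L\otimes_R\widehat R=L$.
By flat base change,
$$
H_{n+1}(C/\m^tC)=\Tor^{\widehat R}_{n+1}(L,N)\cong\Tor^R_{n+1}(L,N)\cong\Tor^R_1(\Omega^nL,N),
$$
and $a$ kills this module.
So each cycle $z\in C_{n+1}$ satisfies $az\in\partial C_{n+2}+\m^tC_{n+1}$ for all $t$.
By Krull's intersection theorem, $az\in\partial C_{n+2}$.
Thus $a$ kills $\Tor^{\widehat R}_{n+1}(N,N)$.
The localization of this module at $\p$ is nonzero, because the residue field of $\widehat R_\p$ has infinite projective dimension.
Hence $a\in\p$.
\end{proof}

The second lemma is the Cohen--Gabber theorem for domains \cite[Th\'eor\`eme 2.1.1]{O}, combined with Cohen's theorem in characteristic zero.
It could simply be quoted.
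To keep the whole argument in view we include a proof, which is a shortened form of the one by Kurano and Shimomoto \cite{KS}.

\begin{lem}\label{normal}
Every complete local domain $B$ is a finite module over a regular local subring $A$ such that $Q(B)/Q(A)$ is separable.
\end{lem}

\begin{proof}
By Cohen's structure theorem \cite[Theorem 29.4]{M}, $B$ is finite over a regular local subring.
This settles the case $\operatorname{char}Q(B)=0$.

In characteristic $p>0$, $B$ is finite over a power series subring $A=k[[x_1,\dots,x_d]]$, where $k$ is a coefficient field of $B$.
Choose such an $A$ for which the inseparable degree of $Q(B)/Q(A)$ is least, and suppose that it exceeds $1$.
Since $B=k+\m_B$, some $\theta\in\m_B$ is inseparable over $Q(A)$; in particular $d\ge1$.
Its minimal polynomial $f$ lies in $A[t]$, as $A$ is normal.
It is a power of $t$ modulo $\m_A$, as $H=A[\theta]$ is local.
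Hence $H=A[t]/(f)=S/(f)$, where $S=A[[t]]$.
We shall find a subring $A'\subseteq H$ of the same kind as $A$ with $Q(H)/Q(A')$ separable.
This contradicts the choice of $A$, since inseparable degrees multiply in towers.

Fix a $p$-basis $\Lambda$ of $k$.
The derivations $\partial/\partial\lambda$ $(\lambda\in\Lambda)$ of $k$ have common kernel $k^p$; let them act on $S$ through the coefficients.
Now $\partial f/\partial t=0$, and $f$ is not a $p$th power in $A[t]$.
So one of the following cases occurs.
\begin{itemize}
\item Some $\partial f/\partial x_i$ is nonzero, say for $i=1$. Put $D=\partial/\partial x_1$ and $k'=k$.
\item All $\partial f/\partial x_i$ vanish, and some $\partial f/\partial\lambda$ is nonzero. Put $D=\partial/\partial x_1+\partial/\partial\lambda$.
By another theorem of Cohen \cite[Theorem 2.2]{KS}, any lifting of a $p$-basis of the residue field lies in a coefficient field of $S$.
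Let $k'$ be the one containing $\lambda-x_1$ and $\Lambda\setminus\{\lambda\}$.
Then $D$ kills a $p$-basis of $k'$, hence all of $k'$.
\end{itemize}
In both cases $D$ kills $k',x_2,\dots,x_d,t$, and $Dx_1=1$.
Moreover $Df$ is a nonzero polynomial in $t$ of smaller degree than $f$, so $Df\ne0$ in $H$.

The monic polynomial $f(x_1,0,\dots,0,t)$ has finitely many roots in $k[[x_1]]$.
Choose a positive multiple $m$ of $p$ such that $x_1^m$ is not among them, and put $y=t-x_1^m$ and $A'=k'[[y,x_2,\dots,x_d]]$.
Then $S=A'[[x_1]]$, $D(A')=0$, and $f\notin\m_{A'}S$.
By Weierstrass preparation, $f=ug$ with $u$ a unit and $g\in A'[x_1]$ a distinguished polynomial, so $H=A'[x_1]/(g)$ is finite and free over $A'$.
In $H$ we have $u\,g'(x_1)=Df\ne0$.
Thus $Q(H)=Q(A')(x_1)$ is separable over $Q(A')$.
\end{proof}

The next proposition gives the lower bounds, and its first part is the heart of the paper.
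The passage from (1) to (2) follows Dey and Takahashi \cite[Section 4]{DeyT}; see also \cite[Section 2]{K2}.

\begin{prop}\label{key}
Let $R$ be a complete local ring and $\p$ a prime ideal such that $R_\p$ is regular.
\begin{enumerate}[\rm(1)]
\item One has $\ca(R)\nsubseteq\p$.
\item If $R$ is Cohen--Macaulay, then $\Ann(\lcm(R))\nsubseteq\p$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Call a class $\X\subseteq\md(R)$ \emph{small} if there are $s\in R\setminus\p$ and $n\ge1$ such that $s\Ext^i_R(X,N)=0$ for all $X\in\X$, $N\in\md(R)$ and $i\ge n$.
We must show that $\md(R)$ is small.
We use two observations.
\begin{enumerate}[(a)]
\item \emph{For a fixed $X\in\md(R)$, the finite direct sums of copies of $X$ form a small class.}
Indeed, $(\Omega^hX)_\p$ is free for $h=\dim R_\p$.
By \eqref{ann}, $\Ann(\Omega^hX)$ contains some $s\notin\p$, and $s$ kills $\Ext^i_R(X,-)$ for $i>h$.
\item \emph{Consider a family of exact sequences $0\to X_1\to\dots\to X_r\to0$ in $\md(R)$, with $r=3$ or $r=4$. If in all positions but one the terms form a small class, then so do the terms in the remaining position.}
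For $r=3$, use the long exact sequence of Ext: multiply the two elements $s$, and add one to the larger $n$.
For $r=4$, split each sequence into two short ones.
\end{enumerate}

Suppose that $\md(R)$ is not small.
Choose an ideal $I$ maximal among those for which $\md(R/I)$ is not small, and put $B=R/I\ne0$.
By maximality:
\begin{enumerate}[(a)]
\setcounter{enumi}{2}
\item \emph{For each nonzero $x\in B$, the modules in $\md(B)$ killed by $x$ form a small class.}
\end{enumerate}
If $xy=0$ for nonzero $x,y\in B$, then (b), (c) and the sequences $0\to xX\to X\to X/xX\to0$ show that $\md(B)$ is small.
So $B$ is a domain.
Choose $A\subseteq B$ as in Lemma \ref{normal}.

By separability, $Q(B)\otimes_{Q(A)}Q(B)$ is a product of fields.
The kernel of its multiplication map to $Q(B)$ is therefore killed by an idempotent that maps to $1$.
Since the kernel of $B\otimes_AB\to B$ is finitely generated, clearing denominators gives $e=\sum_jb_j\otimes b_j'\in B\otimes_AB$ with
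$$
(b\otimes1)e=(1\otimes b)e\quad\text{for all }b\in B,\qquad x:=\sum_jb_jb_j'\in A\setminus\{0\}.
$$
Take a free $A$-submodule $F\subseteq B$ of maximal rank.
After multiplying $e$ by a nonzero element of $A$, we may assume that $xB\subseteq F$.
Then $x\cdot\mathrm{id}_B$ factors through $F$, so $x$ kills $\Tor^A_1(B,-)$.

Let $\Y_i$ be the class of $B$-modules $B\otimes_AY$, where $Y\in\md(A)$ has projective dimension at most $i$.
The class $\Y_0$ is small by (a).
A free cover $0\to\Omega_AY\to A^r\to Y\to0$ gives an exact sequence of $B$-modules
$$
0\to\Tor^A_1(B,Y)\to B\otimes_A\Omega_AY\to B^r\to B\otimes_AY\to0.
$$
By (a), (b), (c) and induction, each $\Y_i$ is small.
Since $A$ is regular, the single class $\Y_{\dim A}$ contains $B\otimes_AX$ for every $X\in\md(B)$, where $B$ acts on the left factor.

For such an $X$, define $\mu\colon B\otimes_AX\to X$ by $\mu(b\otimes v)=bv$, and $\eta\colon X\to B\otimes_AX$ by $\eta(v)=\sum_jb_j\otimes b_j'v$.
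By the choice of $e$, both maps are $B$-linear and $\mu\eta=x\cdot\mathrm{id}_X$.
Consider
$$
X\oplus\Ker\mu\longrightarrow B\otimes_AX,\qquad(v,u)\longmapsto\eta(v)+u.
$$
Its kernel is killed by $x$: if $\eta(v)+u=0$, then applying $\mu$ gives $xv=0$, whence $xu=0$.
So is its cokernel, since $xz=\eta\mu(z)+(xz-\eta\mu(z))$ for $z\in B\otimes_AX$.
By (b) and (c), the modules $X\oplus\Ker\mu$ form a small class.
Hence so do their summands $X$.
Thus $\md(B)$ is small, a contradiction.

(2) The ring $R$ has a canonical module $\omega$.
It satisfies $\omega_\p\cong R_\p$, and $\Ext^i_R(M,\omega)=0$ for all $M\in\cm(R)$ and $i>0$; see \cite[Section 3.3]{BH}.
The image of some map $\omega\to R$ therefore contains an element $w\notin\p$.
Then $w\cdot\mathrm{id}_R$ factors through $\omega$, so $w\Ext^i_R(M,R)=0$ for all these $M$ and $i$.
A free cover $R^r\to\Omega^iM$ gives an exact sequence
$$
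\Ext^i_R(M,R^r)\to\Ext^i_R(M,\Omega^iM)\to\Ext^{i+1}_R(M,\Omega^{i+1}M).
$$
Take $s$ and $n$ for the small class $\md(R)$.
By descending induction, $sw^{n-i}$ kills $\Ext^i_R(M,\Omega^iM)$ for $1\le i\le n$.
By \eqref{ann}, the element $sw^{n-1}\notin\p$ lies in $\Ann(M)$ for all $M\in\cm(R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $d=\dim R$, and let $J=\bigcap_{\p\in\sing(\widehat R)}(\p\cap R)$, a radical ideal.
It suffices to check that
$$
J\subseteq\sqrt{\Ann(\lcm(R))},\qquad
\Ann(\lcm(R))\subseteq\Ann(\lcm_0(R))\subseteq J,\qquad
\Ann(\lcm(R))\subseteq\ca(R)\subseteq J.
$$

Let $a\in J$.
By Proposition \ref{key}(2), every prime of $\widehat R$ containing $\Ann(\lcm(\widehat R))$ lies in $\sing(\widehat R)$, and hence contains $a$.
So some power $a^r$ lies in $\Ann(\lcm(\widehat R))$.
For $M\in\cm(R)$ we have $\widehat M\in\cm(\widehat R)$, and $\Ext^1_R(M,\Omega M)$ embeds in its completion $\Ext^1_{\widehat R}(\widehat M,\widehat{\Omega M})$.
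Thus $a^r\in\Ann(M)$ by \eqref{ann}, which proves the first inclusion.

Clearly $\Ann(\lcm(R))\subseteq\Ann(\lcm_0(R))$.
Since $d$th syzygies are maximal Cohen--Macaulay, $\Ann(\lcm(R))$ kills $\Ext^{d+1}_R(M,N)\cong\Ext^1_R(\Omega^dM,N)$ for all $M,N\in\md(R)$, and so lies in $\ca(R)$.
The two inclusions into $J$ follow from Lemma \ref{upper}.
For $\Ann(\lcm_0(R))$, take $n=d$, as $\Omega^dL\in\cm_0(R)$ when $L$ has finite length.
For $a\in\ca(R)$, take $n$ such that $a$ kills $\Ext_R^{n+1}$ on $\md(R)$, and use \eqref{ann}.
\end{proof}

\begin{rem}
With Proposition \ref{key}(1) in place of (2), the same argument proves $\sqrt{\ca(R)}=J$ for every local ring $R$, Cohen--Macaulay or not.
This is \cite[Proposition 2.4(1)]{K1}.
\end{rem}

We now deduce the compactness theorem.
The link between (2) and annihilators is due to Dao and Takahashi \cite[Theorem 1.1]{DaoT}.
We include the argument, which rests on a well-known splitting of syzygies; compare \cite[Remark 2.12]{IT}.

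\begin{proof}[Proof of Theorem \ref{compact}]
Put $d=\dim R$, $k=R/\m$ and $I=\Ann(\lcm_0(R))$.
The maximal ideal of $\widehat R$ lies in $\sing(\widehat R)$ and is the only prime over $\m$.
So Theorem \ref{main} shows that $I\subseteq\m$, and that each of (3) and (4) holds if and only if $I$ is $\m$-primary.

For $G\in\cm_0(R)$, the module $\Ext^1_R(G,\Omega G)$ has finite length, so $\Ann(G)$ contains a power of $\m$.
If (1) holds, then $I=\Ann(G)$ for some such $G$ by \eqref{crit}.
If (2) holds, write $\cm_0(R)=[G]_n$.
By induction on $j$ and the long exact sequence of Ext, $\Ann(G)^j$ kills $\Ext^{>0}_R(X,-)$ for all $X\in[G]_j$; hence $\Ann(G)^n\subseteq I$.
In either case $I$ is $\m$-primary.

Conversely, suppose that $I$ is $\m$-primary.
As $R/I$ is artinian, we can choose $G\in\cm_0(R)$ with $\Ann(G)$ minimal.
Then $\Ann(G)=\Ann(G\oplus M)\subseteq\Ann(M)$ for all $M\in\cm_0(R)$, and (1) follows.

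By Theorem \ref{main}, $\Ann(\lcm(R))$ contains a system of parameters $x_1,\dots,x_d$.
Choose $\ell\ge1$ with $\m^\ell\subseteq(x_1,\dots,x_d)$.
For $M\in\cm(R)$ put $M_i=M/(x_1,\dots,x_i)M$ and $X_i=\Omega^iM_i$, so that $X_i\in\cm(R)$ by the depth lemma.
Let $i<d$, and let $F$ be a minimal free resolution of $M_i$.
The mapping cone of $x_{i+1}\colon F\to F$ is a minimal free resolution of $M_{i+1}$.
Reading off its $(i+1)$th syzygy gives
$$
X_{i+1}\cong(\Omega X_i\oplus F_i)/\{(x_{i+1}v,-v)\mid v\in\Omega X_i\}.
$$
This is the pushout of $0\to\Omega X_i\to F_i\to X_i\to0$ along multiplication by $x_{i+1}$ on $\Omega X_i$.
The pushout splits, since $x_{i+1}\in\Ann(X_i)$.
Consequently $M=X_0$ is a direct summand of $X_d=\Omega^dM_d$.
The horseshoe lemma, applied to the $\m$-adic filtration of $M_d$, shows that $\Omega^dM_d\in[\Omega^dk]_\ell$.
Also, $\cm_0(R)$ contains $R$ and $\Omega^dk$ and is closed under the operations in Convention \ref{conv}(4).
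Therefore
$$
\cm(R)\subseteq[\Omega^dk]_\ell\subseteq\cm_0(R)\subseteq\cm(R).
$$
This proves (2).
It also gives $\cm(R)=\cm_0(R)$, so $\A(\lcm(R))$ is compact by (1).
\end{proof}

\section{Hypersurfaces of countable type}

A local ring has \emph{finite} (resp.\ \emph{countable}) \emph{CM-representation type} if its indecomposable maximal Cohen--Macaulay modules fall into finitely (resp.\ countably) many isomorphism classes.
In this section $k$ is a field, $S=k[[x_0,\dots,x_d]]$, and $R=S/(f)$ for a nonzero nonunit $f$.
Put $J_f=(\partial f/\partial x_0,\dots,\partial f/\partial x_d)\subseteq S$.

A \emph{matrix factorization} of $f$ is a pair $(\phi,\psi)$ of $n\times n$ matrices over $S$ with $\phi\psi=\psi\phi=fI_n$.
By Eisenbud's theorem \cite{E}, the modules in $\cm(R)$ are exactly the cokernels of such matrices $\phi$, and $\cdots\xrightarrow{\phi}R^n\xrightarrow{\psi}R^n\xrightarrow{\phi}R^n$ is a free resolution of $\cok\phi$.
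Part (1) of the next lemma goes back to Dieterich \cite[Proposition 18]{D}, and part (2) uses the standard Koszul factorization.

\begin{lem}\label{mf}
\begin{enumerate}[\rm(1)]
\item One has $J_fR\subseteq\Ann(\lcm(R))$.
\item If $\fb$ is an ideal of $S$ with $f\in\fb^2$, then $\Ann(M)\subseteq\fb R$ for some $M\in\cm(R)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $M=\cok\phi$, and let $D$ be a partial derivative.
Differentiating $\phi\psi=fI_n$ gives $(Df)I_n=(D\phi)\psi+\phi(D\psi)$.
So multiplication by $Df$ on $M$ is the composite $M\xrightarrow{\psi}R^n\xrightarrow{D\phi}R^n\to M$.

(2) Write $f=\sum_ia_ib_i$ with $a_i,b_i\in\fb$.
If $(\phi,\psi)$ is a factorization of $g$ of size $n$, then
$$
\begin{pmatrix}\phi&aI_n\\-bI_n&\psi\end{pmatrix},\qquad
\begin{pmatrix}\psi&-aI_n\\bI_n&\phi\end{pmatrix}
$$
is one of $g+ab$.
Starting from $(a_1,b_1)$, we obtain a factorization $(\phi,\psi)$ of $f$, of some size $n\ge1$, with all entries in $\fb$.
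For $M=\cok\phi$, the ideal $\Ann(M)$ kills $\Tor^R_1(M,R/\fb R)=(R/\fb R)^n$, and so lies in $\fb R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{countable}]
If $R$ has finite CM-representation type, apply \eqref{crit} to the direct sum of all the indecomposables.
Otherwise, by the theorem of Buchweitz, Greuel and Schreyer \cite[Theorem B]{BGS} (see \cite[Theorem 14.16]{LW}), we may assume that $d\ge1$ and that $f$ is
$$
x_0^2+x_2^2+\dots+x_d^2\qquad\text{or}\qquad x_0^2x_1+x_2^2+\dots+x_d^2.
$$
Put $\fb_1=(x_0,x_2,\dots,x_d)$.
In the first case put $\fb_2=\fb_1$, and in the second put $\fb_2=(x_0^2,x_1,x_2,\dots,x_d)$.
In both cases $f\in\fb_1^2\cap\fb_2^2$ and, as $\operatorname{char}k\ne2$, also $J_f=\fb_1\cap\fb_2$.
Choose $M_1$ and $M_2$ for $\fb_1$ and $\fb_2$ by Lemma \ref{mf}(2).
Since both ideals contain $f$, Lemma \ref{mf}(1) gives
$$
\Ann(M_1\oplus M_2)\subseteq\fb_1R\cap\fb_2R=J_fR\subseteq\Ann(\lcm(R))\subseteq\Ann(M_1\oplus M_2).
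$$
So these ideals are all equal, and \eqref{crit} applies.
\end{proof}

\end{document}
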